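\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hrec}{Hyper-$\mathsf{rec}$HML\xspace}
\newcommand{\Hmax}{Hyper-maxHML\xspace}
\newcommand{\Pmax}{PHyper-maxHML\xspace}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\ff}{\mathsf{ff}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\vend}{\mathsf{end}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\cm}{\mathsf{cm}}
\newcommand{\loc}{\mathsf{loc}}
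\newcommand{\cl}{\mathsf{cl}}
\newcommand{\any}{\mathsf{any}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\Tok}{\mathit{Tok}}
\newcommand{\Wait}{\mathit{Wait}}
\newcommand{\On}{\mathit{On}}
\newcommand{\Skip}{\mathit{Skip}}
\newcommand{\Go}{\mathit{Go}}
\newcommand{\val}{\Rrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\exqed}{\hfill$\blacktriangleleft$}

\title{Decentralized Monitors for All Monitorable\\
Hyper-$\mathsf{rec}$HML Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which hyperproperties can be checked at runtime by the
communicating monitors of Aceto, Achilleos, Anastasiadi, Francalanza, Gorla and
Wagemaker. Their decentralized synthesis covers the formulas of \Hrec that have
no least fixed point and no quantifier inside a fixed point. We remove both
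restrictions without changing the monitor language. Every formula whose
violations have finite witnesses receives a sound and violation-complete
decentralized monitor, which sends one message per location and per system step.
We then characterize both kinds of monitor: centralized monitors capture exactly
the $\omega$-regular safety properties, whereas decentralized monitors capture
exactly the effectively closed ones. Finally, we show that the
greatest-fixed-point fragment of the logic is maximal over each fixed set of
locations, but not over all of them at once: there is a formula that is
monitorable over every finite set of locations and is equivalent to no single
formula of that fragment.
\end{abstract}

\section{Introduction}

In runtime verification, a monitor follows a running system and announces a
verdict when the events seen so far justify one. If the specification is a
\emph{hyperproperty}~\cite{CS10}, the verdict depends on several traces. When
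these traces are produced at different locations, a monitor placed at one of
them sees only part of the evidence and has to obtain the rest by communication.

Aceto, Achilleos, Anastasiadi, Francalanza, Gorla and Wagemaker~\cite{source}
developed a framework for this situation. Their logic, \Hrec, is a linear-time
$\mu$-calculus with quantifiers over locations. They consider \emph{centralized}
monitors, which read all the traces, and \emph{decentralized} monitors, whose
components read one trace each and exchange multicast messages. For every
formula of \Hmax, the fragment without least fixed points, they synthesize a
centralized monitor that is sound and violation complete. Their main theorem
gives decentralized monitors with the same guarantees for the smaller fragment
\Pmax, where quantifiers may not occur inside fixed points. This leaves out even
the property ``at every step, some location performs $a$''. They conjecture that
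broadcast would allow a larger fragment. They also ask for maximality results
and for bounds on the size of monitors.

We answer these questions within their calculus. For the synthesis, we separate
the components that report events from those that evaluate the formula, so that
communication no longer depends on the formula. For the limits of the calculus,
the key observation is that the system cannot take its next step while some
component can only send. Monitors can use this to count and to test for zero.
For maximality, we show that a formula of \Hmax detects violations within
polynomially many steps on hypertraces whose time shift permutes the locations,
while such hypertraces can have a superpolynomial period. With $n$ denoting the
number of locations, our contributions are:
\begin{itemize}
\item a syntax-directed decentralized synthesis for the whole of \Hmax, and a
synthesis for the whole of \Hrec that is violation complete whenever any sound
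monitor is; both are correct on every run and send $n$ messages per system step
(Theorem~\ref{thm:main});
\item exact descriptions of the properties that centralized and decentralized
monitors can check, showing that the latter are strictly more powerful
(Theorems~\ref{thm:cpower} and~\ref{thm:dpower});
\item tight size bounds: for a fixed formula of \Hmax of quantifier depth
$k\ge1$, centralized monitors have worst-case size $\Theta(n^k)$ and
decentralized ones $\Theta(n)$ (Proposition~\ref{prop:size} and
Corollary~\ref{cor:size}); and
\item a proof that \Hmax is maximal over each fixed set of locations
(Theorem~\ref{thm:fixed}), and a counterexample to its maximality over all sets
of locations at once (Theorem~\ref{thm:nonmax}).
\end{itemize}

\section{The Model and the Logic}\label{sec:model}

The logic and the two monitor languages recalled here are those
of~\cite{source}. Let $\Act$ be a finite set of at least two actions, and let
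$\Loc$ be a set of $n\ge1$ locations. A \emph{hypertrace} $T$ assigns a trace
$T(\ell)\in\Act^\omega$ to each $\ell\in\Loc$. We identify it with an infinite
word over the alphabet $\Sigma=\Act^{\Loc}$, whose letters are ranged over by
$A,B$. A \emph{property} is a set $S\subseteq\Sigma^\omega$. In examples, $a$
and $b$ are two fixed distinct actions, and $\mathbf a,\mathbf b\in\Sigma$ are
the corresponding constant letters. For a permutation $f$ of $\Loc$, the
hypertrace $T\circ f$ has the trace $T(f(\ell))$ at $\ell$. We use the same
notation for finite words.

\subsection{The Logic \Hrec}

Formulas are generated by
\begin{align*}
\varphi::={}&\ttt\mid\ff\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid
\max x.\varphi\mid\min x.\varphi\mid x\\
&\mid\exists\pi.\varphi\mid\forall\pi.\varphi\mid\pi=\pi\mid\pi\ne\pi\mid
[a_\pi]\varphi\mid\langle a_\pi\rangle\varphi .
\end{align*}
They are guarded, that is, a modality separates each recursion variable from its
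binder. Bound variables are renamed apart. The semantics
$\sem\varphi^\rho_\sigma\subseteq\Sigma^\omega$ depends on a map $\sigma$ from
location variables to $\Loc$ and a map $\rho$ from recursion variables to
subsets of $\Sigma^\omega$. Quantifiers range over $\Loc$, tests compare values
of $\sigma$, and $\max$ and $\min$ denote greatest and least fixed points. For
the modalities,
\begin{align*}
AT\in\sem{[a_\pi]\varphi}^\rho_\sigma&\iff
A(\sigma(\pi))\ne a\ \text{ or }\ T\in\sem\varphi^\rho_\sigma,\\
AT\in\sem{\langle a_\pi\rangle\varphi}^\rho_\sigma&\iff
A(\sigma(\pi))=a\ \text{ and }\ T\in\sem\varphi^\rho_\sigma.
\end{align*}
Empty environments are omitted. \Hmax consists of the formulas without $\min$.
Its fragment \Pmax consists of the formulas built from quantifier-free ones
using only $\forall,\exists,\wedge,\vee$. The size $|\varphi|$ is the number of
nodes in the syntax tree, and the \emph{quantifier depth} is the largest number
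of nested quantifiers. We abbreviate $\bigwedge_{c\in\Act}[c_\pi]\varphi$ by
$\nx_\pi\varphi$; this formula says that $\varphi$ holds after one step.

We use three standard facts. A linear-time $\mu$-calculus formula defines,
effectively, an $\omega$-regular language~\cite{Vardi88}. Such a language is,
effectively, accepted by a deterministic Muller automaton~\cite{McN66}. Nested
greatest fixed points and greatest solutions of finite systems of equations can
be converted into one another, by Beki\'c's principle~\cite{AN01}.

\begin{lemma}\label{lem:regular}
For every closed formula $\varphi$, the property $\sem\varphi$ is effectively
$\omega$-regular and invariant under permutations of $\Loc$.
\end{lemma}
\begin{proof}
Expand quantifiers into finite conjunctions and disjunctions, and evaluate the
tests. Replace a box (diamond) for action $a$ at location $\ell$ by the
conjunction of the boxes (disjunction of the diamonds) for the letters $A$ with
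$A(\ell)=a$. The result is an equivalent linear-time $\mu$-calculus formula over
$\Sigma$. Invariance holds because formulas do not name locations.
\end{proof}

\subsection{Monitors}

Let $v$ range over the verdicts $\yes,\no,\vend$, and let $\odot$ stand for
$\otimes$ or $\oplus$. \emph{Centralized monitors} are given by
\[
m::=v\mid a_\ell.m\mid m+m\mid m\otimes m\mid m\oplus m\mid\rec x.m\mid x .
\]
Their transitions are labelled by letters $A\in\Sigma$. A verdict moves to
itself. The monitor $a_\ell.m$ moves to $m$ if $A(\ell)=a$, and to $\vend$
otherwise. A sum moves as one of its summands, both sides of $m\odot m'$ move
together, and $\rec x.m$ moves as its unfolding $m\{\rec x.m/x\}$.

We need the evaluation relation $m\val v$ only for $v\in\{\yes,\no\}$. A verdict
evaluates to itself and a prefixed monitor to nothing. A sum evaluates as either
summand, and a recursive monitor as its unfolding. We have $m\otimes m'\val\no$
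iff one side evaluates to $\no$, and $m\otimes m'\val\yes$ iff both evaluate to
$\yes$. The rules for $\oplus$ are dual.

\emph{Local monitors} have the same grammar and evaluation rules, but their
prefixes are $a.m$, $(!G,\gamma).m$ and $(?G,\gamma).m$. Here $G\subseteq\Loc$,
and $\gamma$ belongs to a finite alphabet $\Con\supseteq\Act$ of messages. These
prefixes move to $m$ by, respectively, observing $a$, sending $\gamma$ to $G$,
and receiving $\gamma$ from some $\ell\in G$; the last transition is labelled
$(?\ell,\gamma)$. A verdict observes any action and stays unchanged. Sums and
recursion behave as before. In $m\odot m'$, both sides must observe an action,
one side alone performs a send, and a message is received by every side that is
able to receive it (at least one must be).

A \emph{decentralized monitor} is given by
$M::=[m]_\ell\mid M\wedge M\mid M\vee M$, where $m$ is local. We call $[m]_\ell$
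a \emph{box} at $\ell$; a location may hold several boxes. A box evaluates as
its content, and $\wedge,\vee$ evaluate as $\otimes,\oplus$. There are two kinds
of step.
\begin{itemize}
\item In a \emph{communication step}, one box, at $\ell$ say, sends $\gamma$ to
$G$. Every other box located in $G$ that has a $(?\ell,\gamma)$-transition takes
one. The remaining boxes do not change.
\item In an \emph{action step} labelled $A$, all boxes move. A box $[m]_\ell$
observes $A(\ell)$; it may instead become $[\vend]_\ell$ if $m$ can neither
observe $A(\ell)$ nor communicate.
\end{itemize}
The following consequence will be used repeatedly.
\begin{equation}\label{eq:barrier}
\text{No action step is possible while some box can send but cannot observe.}
\end{equation}

All monitors that we run are closed and guarded. The \emph{rank} of a monitor is
the number of operators $+,\otimes,\oplus,\rec$ that are not beneath a prefix.
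By guardedness, unfolding $\rec x.m$ lowers the rank. The behaviour of a monitor
depends only on its infinite unfolding, so we may define monitors by finite
systems of guarded equations, which are turned into terms by solving for one
variable at a time. The size of a monitor is the number of nodes in its syntax
tree; a prefix counts as one node.

\subsection{Correctness and Monitorability}

A \emph{run} on $T$ is a maximal sequence of steps whose action labels spell $T$
or a prefix of $T$. A monitor \emph{reports} $v$ on $T$ if some run on $T$
contains a state that evaluates to $v$.

\begin{definition}
A monitor is \emph{sound} for $S$ if it reports $\no$ only on hypertraces
outside $S$, and $\yes$ only on hypertraces in $S$. It is \emph{violation
complete} for $S$ if it reports $\no$ on every $T\notin S$. It is \emph{correct
on every run} if it is sound, each of its runs has infinitely many action steps,
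and in each run on each $T\notin S$ all but finitely many states evaluate to
$\no$.
\end{definition}

The first two notions are those of~\cite{source}. The third implies both and
excludes any reliance on a favourable scheduling of messages.

A word $u\in\Sigma^*$ is \emph{bad} for $S$ if $u\Sigma^\omega\cap S=\emptyset$,
and \emph{good} if $u\Sigma^\omega\subseteq S$. The property $S$ is
\emph{violation monitorable}~\cite[Section~3.3]{source} if every $T\notin S$ has
a bad prefix, that is, if $S$ is a closed subset of $\Sigma^\omega$. A verdict
reached after reading $u$ is reported on all of $u\Sigma^\omega$. Hence a sound
monitor reaches $\no$ only after a bad word and $\yes$ only after a good one. In
particular, only closed properties have sound and violation-complete monitors.

\section{Centralized Monitoring}\label{sec:central}

\subsection{The Languages of a Centralized Monitor}

For $v\in\{\yes,\no\}$, let $R_v(m)$ be the set of words $u\in\Sigma^*$ along
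which $m$ can reach a monitor that evaluates to $v$. Thus $m$ reports $v$ on $T$
iff $T\in R_v(m)\Sigma^\omega$.

\begin{lemma}\label{lem:eq}
We have $R_v(v)=\Sigma^*$, $R_v(v')=\emptyset$ for verdicts $v'\ne v$, and
\begin{align*}
R_v(a_\ell.m)&=\{Au\mid A(\ell)=a,\ u\in R_v(m)\},\\
R_v(m+m')&=R_v(m)\cup R_v(m'),\qquad R_v(\rec x.m)=R_v(m\{\rec x.m/x\}),\\
R_\no(m\otimes m')&=R_\no(m)\cup R_\no(m'),\qquad
R_\no(m\oplus m')=R_\no(m)\cap R_\no(m').
\end{align*}
For $R_\yes$, union and intersection are exchanged in the last line. Every
$R_v(m)$ is closed under extension of words.
\end{lemma}
\begin{proof}
By induction on the rank, every monitor has an $A$-transition for every $A$. The
monitors reached from $m\odot m'$ along $u$ are exactly the $m_1\odot m_1'$ with
$m_1$ and $m_1'$ reached along $u$ from $m$ and $m'$. The last line now follows
from the evaluation rules, and the other equations are immediate. Closure under
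extension follows from the equations, by induction on $|u|$ and then on the
rank.
\end{proof}

To each subterm occurrence of $m$ associate its \emph{closure}, obtained by
replacing each free variable with the closure of its binder. Let $\cl(m)$ be the
set of these closures, so that $|\cl(m)|\le|m|$, and put
$Z(u)=\{m'\in\cl(m)\mid u\in R_\no(m')\}$. The equations of Lemma~\ref{lem:eq}
do not lead out of $\cl(m)$. By induction on the rank, there are therefore maps
$\Phi_A$ with
\begin{equation}\label{eq:back}
Z(Au)=\Phi_A(Z(u))\qquad\text{for all }A\in\Sigma,\ u\in\Sigma^*.
\end{equation}
This is the familiar backward determinism of alternating automata~\cite{CKS81}.

A monitor is \emph{plain} if it is generated by
\[
m::=\yes\mid\no\mid\textstyle\sum_{a\in\Act}a_\ell.m_a\mid m\odot m\mid
\rec x.m\mid x .
\]
For a closed plain monitor, define its \emph{derivative} $m/A$ by recursion on
the rank:
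\begin{gather*}
v/A=v,\qquad \bigl(\textstyle\sum_a a_\ell.m_a\bigr)/A=m_{A(\ell)},\qquad
(m\odot m')/A=(m/A)\odot(m'/A),\\
(\rec x.m)/A=(m\{\rec x.m/x\})/A .
\end{gather*}
The derivative is closed and plain, and we write $m/u$ for its iteration along
$u$. By Lemma~\ref{lem:eq} and induction on the rank, $Au\in R_v(m)$ iff
$u\in R_v(m/A)$. Hence
\begin{equation}\label{eq:deriv}
u\in R_v(m)\iff m/u\val v\qquad\text{for plain }m.
\end{equation}

\subsection{From Formulas to Centralized Monitors}\label{sec:csyn}

The synthesis $\cm_\sigma$ of~\cite{source} maps $\ttt,\ff,\wedge,\vee,\max,x$
to $\yes,\no,\otimes,\oplus,\rec,x$ respectively. It maps a test to $\yes$ or
$\no$ according to its truth under $\sigma$, and it satisfies
\begin{align*}
\cm_\sigma(\forall\pi.\chi)&=\textstyle\bigotimes_{\ell\in\Loc}
\cm_{\sigma[\pi\mapsto\ell]}(\chi),&
\cm_\sigma([a_\pi]\chi)&=a_{\sigma(\pi)}.\cm_\sigma(\chi)
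+\textstyle\sum_{c\ne a}c_{\sigma(\pi)}.\yes,\\
\cm_\sigma(\exists\pi.\chi)&=\textstyle\bigoplus_{\ell\in\Loc}
\cm_{\sigma[\pi\mapsto\ell]}(\chi),&
\cm_\sigma(\langle a_\pi\rangle\chi)&=a_{\sigma(\pi)}.\cm_\sigma(\chi)
+\textstyle\sum_{c\ne a}c_{\sigma(\pi)}.\no .
\end{align*}
The resulting monitors are plain. Their correctness for closed formulas is
proved in~\cite[Section~3.2]{source}. We give a short proof in a form that we
need in Section~\ref{sec:max}.

Fix a formula $\psi$ of \Hmax with no free recursion variables and with
quantifier depth $k$, and fix an environment $\sigma_0$ for its free location
variables. A \emph{position} is a pair $(\chi,\sigma)$, where $\chi$ is a
subformula occurrence of $\psi$ and $\sigma$ extends $\sigma_0$ to the location
variables bound above that occurrence. There are at most $|\psi|n^k$ positions,
and the \emph{root} is $(\psi,\sigma_0)$.

The \emph{children} of $(Q\pi.\chi,\sigma)$, for a quantifier $Q$, are the
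positions $(\chi,\sigma[\pi\mapsto\ell])$ with $\ell\in\Loc$. The child of
$(x,\sigma)$ is the binder of $x$, paired with the appropriate restriction of
$\sigma$. In the other cases, the children are the immediate subformulas paired
with $\sigma$. By guardedness, every cycle of children passes through a
modality. The \emph{height} of a position is the length of the longest chain of
children that starts there and does not continue past a modality.

Let $m_p$ be the closure of the subterm of $\cm_{\sigma_0}(\psi)$ synthesized at
position $p$, and let $F_p=R_\no(m_p)$. By Lemma~\ref{lem:eq}, the sets $F_p$
satisfy the following equations, where $p'$ ranges over the children of
$p=(\chi,\sigma)$:
\begin{equation}\label{eq:F}
F_p=\begin{cases}
\emptyset&\text{for $\ttt$ and true tests},\\
\Sigma^*&\text{for $\ff$ and false tests},\\
\bigcup_{p'}F_{p'}&\text{for }\wedge,\ \forall,\ \max,\ x,\\
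\bigcap_{p'}F_{p'}&\text{for }\vee,\ \exists,\\
\{Au\mid A(\sigma(\pi))=a\text{ and }u\in F_{p'}\}&\text{for }[a_\pi],\\
\{Au\mid A(\sigma(\pi))\ne a\text{ or }u\in F_{p'}\}&
\text{for }\langle a_\pi\rangle .
\end{cases}
\end{equation}
The sets $R_\yes(m_p)$ satisfy the dual equations.

\begin{lemma}\label{lem:cm}
The complement of $\sem\psi_{\sigma_0}$ is
$R_\no(\cm_{\sigma_0}(\psi))\Sigma^\omega$. Moreover,
$R_\yes(\cm_{\sigma_0}(\psi))\Sigma^\omega\subseteq\sem\psi_{\sigma_0}$.
\end{lemma}
\begin{proof}
Introduce an unknown $Y_p\subseteq\Sigma^\omega$ for each position. Express it
in terms of its children by the corresponding semantic clause, using
$Y_p=Y_{p'}$ for $\max$ and $x$. By Beki\'c's principle, $\sem\psi_{\sigma_0}$
is the root component of the greatest solution $(Y_p)$ of this system.

The sets $F_p$ are closed under extension, so the operation
$F\mapsto F\Sigma^\omega$ commutes with their finite unions and intersections.
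By~\eqref{eq:F}, the complements of the sets $F_p\Sigma^\omega$ thus form a
solution, and so they are contained in the $Y_p$. Conversely, induction on $|u|$
and then on the height of $p$ shows that $u\in F_p$ implies
$u\Sigma^\omega\cap Y_p=\emptyset$. The same induction shows that
$u\in R_\yes(m_p)$ implies $u\Sigma^\omega\subseteq Y_p$.
\end{proof}

To handle least fixed points we pass through automata, as in the three-valued
monitors of~\cite{BLS11}. Given a deterministic Muller automaton
$(Q,q_0,\delta)$ for $S$, call a state \emph{bad} if no word is accepted from it
and \emph{good} if every word is. Both sets of states are computable and closed
under $\delta$. A word is bad (good) for $S$ iff it leads from $q_0$ to a bad
(good) state.

\begin{lemma}\label{lem:opt}
For every $\omega$-regular $S$ one can compute a plain monitor $m_S$ such that
$R_\no(m_S)$ is the set of bad words and $R_\yes(m_S)$ is the set of good words.
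\end{lemma}
\begin{proof}
Put $X_q=\no$ for bad $q$ and $X_q=\yes$ for good $q$. For the other states put
\[
X_q=\bigotimes_{A\in\Sigma}\ \bigoplus_{\ell\in\Loc}
\Bigl(A(\ell)_\ell.X_{\delta(q,A)}+\sum_{c\ne A(\ell)}c_\ell.\yes\Bigr).
\]
Such an $X_q$ evaluates to no verdict. In $X_q/B$, each factor with $A\ne B$ has
$\yes$ as a disjunct, and the factor with $A=B$ is a disjunction of copies of
$X_{\delta(q,B)}$. So $Bu\in R_v(X_q)$ iff $u\in R_v(X_{\delta(q,B)})$. This
equivalence also holds for bad and good $q$. The claim follows for
$m_S=X_{q_0}$ by induction on words.
\end{proof}

\subsection{On the Power and Size of Centralized Monitors}

\begin{theorem}\label{thm:cpower}
A property has a sound and violation-complete centralized monitor iff it is
closed and $\omega$-regular.
\end{theorem}
\begin{proof}
If $m$ is such a monitor for $S$, then $S$ is the complement of
$R_\no(m)\Sigma^\omega$. By~\eqref{eq:back}, a finite automaton recognizes the
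reversal of $R_\no(m)$. Hence $R_\no(m)$ is regular, and $S$ is closed and
$\omega$-regular. For the converse, take $m_S$.
\end{proof}

For a fixed formula of quantifier depth $k$, the monitor $\cm_\emptyset(\psi)$
has size $O(n^k)$. No centralized synthesis has a smaller exponent.

\begin{proposition}\label{prop:size}
For each $k\ge1$ there is a closed formula $\varphi_k$ of \Pmax, of quantifier
depth $k$, such that for every $n$ all its sound and violation-complete
centralized monitors have size at least $n^k$.
\end{proposition}
\begin{proof}
Let
\[
\varphi_k=\forall\pi_1\cdots\forall\pi_k.\,[a_{\pi_1}]\cdots[a_{\pi_k}]
\max x.\bigl([a_{\pi_1}]\cdots[a_{\pi_k}]\ff\ \wedge\ \nx_{\pi_1}^{\,k}x\bigr).
\]
For $\bar\ell\in\Loc^k$, let $w(\bar\ell)$ be the word of length $k$ whose
$i$-th letter has $a$ at $\ell_i$ and $b$ elsewhere. For $Y\subseteq\Loc^k$, let
$T_Y$ be the concatenation of the words $w(\bar\ell)$ with $\bar\ell\in Y$,
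followed by $\mathbf b^\omega$. Then $w(\bar\ell)T_Y$ violates $\varphi_k$ iff
$\bar\ell\in Y$.

Let $m$ be sound and violation complete for $\varphi_k$. The sets $Z(u)$
increase along the prefixes of a hypertrace $T$, so they reach a final value
$Z(T)$. We have $Z(AT)=\Phi_A(Z(T))$ by~\eqref{eq:back}, and $m\in Z(T)$ iff $T$
violates $\varphi_k$. Thus $Z(T_Y)$ determines $Y$, which gives
$2^{|\cl(m)|}\ge2^{n^k}$.
\end{proof}

\section{Decentralized Monitoring}\label{sec:dec}

\subsection{Distributing a Centralized Monitor}

Choose a nonempty set $H\subseteq\Loc$ of \emph{hosts}. Every location will run
a reporter that sends each of its events to $H$, and every host will run a copy
of the monitor in which observations are replaced by receptions. The choice
$H=\Loc$ is the broadcast suggested in~\cite{source}, and it makes the verdict
available at every location. A singleton $H$ gives point-to-point communication.

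For plain $m$, the local monitor $\loc(m)$ is defined by leaving verdicts,
variables, $\odot$ and $\rec$ unchanged, and by setting
\[
\loc\Bigl(\sum_{a\in\Act}a_\ell.m_a\Bigr)=
\sum_{c\in\Act}c.\sum_{a\in\Act}(?\{\ell\},a).\loc(m_a).
\]
This translation commutes with substitution. We put
\[
\Rep=\rec y.\sum_{a\in\Act}a.(!H,a).y,\qquad
D_H(m)=\bigwedge_{h\in H}[\loc(m)]_h\ \wedge\
\bigwedge_{\ell\in\Loc}[\Rep\oplus\yes]_\ell .
\]
The disjunct $\yes$ makes the reporters neutral for verdicts. The outer prefix
$c$ in $\loc$ prevents a report from being consumed twice by successive choices.

\begin{example}\label{ex:ne}
The formula $\varphi_{\mathrm{ne}}=\max x.\exists\pi.\langle a_\pi\rangle x$
says that at each step some location performs $a$. It is not in \Pmax. For
$\Act=\{a,b\}$, each host runs
\[
\rec x.\bigoplus_{\ell\in\Loc}\ \sum_{c\in\{a,b\}}c.
\bigl((?\{\ell\},a).x+(?\{\ell\},b).\no\bigr).
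\]
After a step $\mathbf b$, the $n$ reports turn all the disjuncts into $\no$.
\exqed
\end{example}

We write $m^{A,K}$ for the state of a host after the step $A$, once the
locations in $K\subseteq\Loc$ have reported. It is defined by recursion on the
rank of the closed plain monitor $m$:
\begin{gather*}
v^{A,K}=v,\qquad (m\odot m')^{A,K}=m^{A,K}\odot m'^{A,K},\qquad
(\rec x.m)^{A,K}=(m\{\rec x.m/x\})^{A,K},\\
\Bigl(\sum_a a_\ell.m_a\Bigr)^{A,K}=
\begin{cases}
\loc(m_{A(\ell)})&\text{if }\ell\in K,\\
\sum_a(?\{\ell\},a).\loc(m_a)&\text{otherwise.}
\end{cases}
\end{gather*}

\begin{lemma}\label{lem:host}
Let $m$ be closed and plain, and let $v\in\{\yes,\no\}$.
\begin{enumerate}
\item $\loc(m)$ can neither send nor receive. For each action $c$, its unique
$c$-successor is $m^{A,\emptyset}$ (which does not depend on $A$).
\item $m^{A,K}$ cannot send. If $\ell\notin K$, then either its unique
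$(?\ell,A(\ell))$-successor is $m^{A,K\cup\{\ell\}}$, or it has no such
successor and equals $m^{A,K\cup\{\ell\}}$.
\item $m^{A,\Loc}=\loc(m/A)$.
\item $\loc(m)\val v$ iff $m\val v$. If $m\val v$, then
$m^{A,\emptyset}\val v$. If $m^{A,K}\val v$ and $K\subseteq K'$, then
$m^{A,K'}\val v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the items in order, each by induction on the rank. The case of $\rec$
always reduces to that of its unfolding, and verdicts are trivial. Items~1
and~3 are immediate for choices and for $\odot$.

For item~2, consider a choice at a location $\ell'$. If $\ell'\in K$, the state
is $\loc(m_{A(\ell')})$. It cannot communicate, by item~1, and it does not
change when $K$ grows. If $\ell'\notin K\cup\{\ell\}$, the state can only
receive from $\ell'$, and adding $\ell$ to $K$ does not change it. If
$\ell'=\ell$, exactly one summand receives $A(\ell)$, and it leads to
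$\loc(m_{A(\ell)})$. In the case of $\odot$, the sides that can receive do so
and the others stay as they are. By induction, both sides end in their states
for $K\cup\{\ell\}$.

For item~4, observe that a choice, its translation, and its state before its
location has reported all evaluate to no verdict. After the report, its state no
longer depends on $K$. The case of $\odot$ follows because evaluation is
monotone in the verdicts of the two sides.
\end{proof}

\begin{proposition}\label{prop:dist}
Let $m$ be closed and plain, and let $v\in\{\yes,\no\}$. Every run of $D_H(m)$
is an infinite sequence of rounds, each consisting of an action step and exactly
$n$ communication steps. After the rounds for a prefix $u$, the state is
$D_H(m/u)$, which evaluates to $v$ iff $u\in R_v(m)$. If a state of the run
evaluates to $v$, then so do all later states.
\end{proposition}
\begin{proof}
No box of $D_H(m)$ can send. For each $A$ there is a unique action step, which
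takes every host to $m^{A,\emptyset}$ and the reporter at $\ell$ to
$(!H,A(\ell)).\Rep\oplus\yes$.

Suppose that the reporters in $K\ne\Loc$ have sent, that the others have not,
and that all hosts are in the state $m^{A,K}$. By~\eqref{eq:barrier}, no action
step is possible. By Lemma~\ref{lem:host}(2), the only steps are the sends of
the reporters $\ell\notin K$. Each of them returns that reporter to
$\Rep\oplus\yes$ and takes all the hosts to $m^{A,K\cup\{\ell\}}$. After $n$
sends the state is $D_H(m/A)$, by Lemma~\ref{lem:host}(3).

At all times the hosts have the same state, and the reporters evaluate to $\yes$
and not to $\no$. So the whole monitor evaluates to $v$ iff that common state
does. The remaining claims follow from Lemma~\ref{lem:host}(4)
and~\eqref{eq:deriv}.
\end{proof}

\subsection{From Formulas to Decentralized Monitors}

\begin{theorem}[Synthesis]\label{thm:main}
Let $\varphi$ be a closed formula of \Hrec and let
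$\emptyset\ne H\subseteq\Loc$.
\begin{enumerate}
\item If $\varphi$ is in \Hmax, then $D_H(\cm_\emptyset(\varphi))$ is correct on
every run for $\sem\varphi$.
\item In general, the computable monitor $D_H(m_{\sem\varphi})$ is sound for
$\sem\varphi$. After the rounds for a prefix $u$, it evaluates to $\no$ iff $u$
is bad, and to $\yes$ iff $u$ is good.
\item If $\sem\varphi$ is violation monitorable, then $D_H(m_{\sem\varphi})$ is
correct on every run. Otherwise no monitor, centralized or decentralized, is
sound and violation complete for $\sem\varphi$.
\end{enumerate}
These monitors use only messages from $\Act$, and each location sends exactly
one message per system step.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dist}, $D_H(m)$ reports $v$ on $T$ iff
$T\in R_v(m)\Sigma^\omega$. In that case every run on $T$ eventually evaluates
to $v$ forever. Item~1 now follows from Lemma~\ref{lem:cm}, and item~2 from
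Lemmas~\ref{lem:regular} and~\ref{lem:opt}. For item~3, if $\sem\varphi$ is
violation monitorable then each $T\notin\sem\varphi$ has a bad prefix, and
item~2 applies. The negative part was observed at the end of
Section~\ref{sec:model}.
\end{proof}

Item~2 says that no sound monitor reaches a verdict on a shorter prefix. It also
shows that the same monitor reports $\yes$ on all satisfying hypertraces
whenever some sound monitor does.

\begin{remark}
In the synthesis of~\cite{source}, each parallel component announces the events
that it observes. For $\forall\pi.\max x.([a_\pi]x\wedge[a_\pi]x)$ on
$\mathbf a^\omega$, each location therefore performs $2^t$ sends after the
$t$-th step. Here it performs one. As in~\cite{source}, the terms run by the
hosts may grow during a run. \exqed
\end{remark}

\subsection{On the Power and Size of Decentralized Monitors}

Call $S$ \emph{effectively closed} if its complement is $W\Sigma^\omega$ for a
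recursively enumerable set $W\subseteq\Sigma^*$. We show that every such
property has a decentralized monitor. The construction is uniform in the number
of locations, so we take $\Loc=\{1,\dots,n\}$ and let $n$ vary.

\begin{lemma}\label{lem:engine}
Let $W$ be a recursively enumerable set of pairs $(n,u)$ with
$u\in(\Act^n)^*$. There are a finite alphabet $\Con$ and decentralized monitors
$M_n$ of size $O(n)$ such that $M_n$ is correct on every run for the property
\[
S_n=\{T\mid T\text{ has no prefix $u$ with }(n,u)\in W\}.
\]
\end{lemma}
\begin{proof}
\emph{A register program.} Let $\beta=|\Act|+2$, and let $\kappa$ be a bijection
from $\Act\cup\{\#\}$ to $\{1,\dots,\beta-1\}$. Write a nonempty word
$u\in(\Act^n)^*$ by listing, for each letter $A$, the symbols
$A(1)\cdots A(n)\#$. Its \emph{code} is the number whose base-$\beta$ digits are
the images of these symbols under $\kappa$. Both $n$ and $u$ can be computed
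from the code.

We use programs with an input register $N_0$ and work registers
$N_1,\dots,N_r$, all initially zero. An \emph{instruction} is a triple
$I=(i,j,d)$ with $0\le i\le r$, $1\le j\le r$, $i\ne j$ and $d\in\{-1,0,1\}$. It
performs $N_j:=\max(N_i+d,0)$; we call $i$ its source and $j$ its target. Each
program state $q$ is either rejecting, or has an instruction $I_q$ and two
successors $q^0$ and $q^+$, chosen according to whether the source register is
zero or positive. With an auxiliary register, these instructions provide
copying, increment, decrement and zero tests. Such programs can therefore
compute every recursive function~\cite{Minsky67}.

Fix a program, with initial state $q_{\mathrm{in}}$, that repeats the following
loop. It copies $N_0$ into a work register and decodes the copy as $(n,u)$. It
then runs an enumeration of $W$ for $|u|$ steps, and rejects if this produces
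some $(n,u')$ with $u'$ a prefix of $u$. Suppose that, when the $t$-th
instruction is executed, $N_0$ holds the code of the first $t$ letters of $T$.
Each iteration of the loop terminates, and successive iterations examine longer
prefixes. So the program rejects iff $T\notin S_n$.

\emph{The monitor.} Let $\Con$ consist of $\Act$, two symbols $\#$ and
$\bullet$, and the instructions. Abbreviate $(!\Loc,\gamma)$ by $!\gamma$,
$(?\Loc,\gamma)$ by $?\gamma$, and $\sum_{a\in\Act}a.m$ by $\any.m$. Write
$m^{\otimes e}$ for the $\otimes$-product of $e\ge1$ copies of $m$.

The reporters speak in order, and the last one appends $\#$:
\[
P_1=\sum_a a.\,!a.\,P_1',\qquad
P_i=\sum_a a.\sum_{c\in\Act}(?\{i-1\},c).\,!a.\,P_i'\quad(1<i\le n).
\]
Here $P_i'$ stands for $P_i$ if $i<n$, and $P_n'$ stands for $!\#.P_n$.

A register is a box that contains one \emph{head} and as many \emph{tokens} as
its value. For the input register, with $s$ ranging over $\Act\cup\{\#\}$, put
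\begin{align*}
\Wait_0&=\any.\Wait_0+\textstyle\sum_s{?s}.
\bigl(\Wait_0\otimes\Tok_0^{\otimes\kappa(s)}\bigr),\\
\Tok_0&=\any.\Tok_0+\textstyle\sum_s{?s}.\Tok_0^{\otimes\beta}
+\sum_{I\text{ with source }0}{?I}.\,!\bullet.\Tok_0 .
\end{align*}
For a work register $j$, the head is $\Wait_j$, $\On_j$ or $\Skip_j$:
\begin{align*}
\Wait_j&=\any.\Wait_j+\textstyle\sum_{i\ne j}\bigl(
{?(i,j,1)}.(\On_j\otimes\Tok_j)+{?(i,j,0)}.\On_j+{?(i,j,-1)}.\Skip_j\bigr),\\
\On_j&=\any.\Wait_j+{?\bullet}.(\On_j\otimes\Tok_j),\qquad
\Skip_j=\any.\Wait_j+{?\bullet}.\On_j,\\
\Tok_j&=\any.\Tok_j+\textstyle\sum_{I\text{ with source }j}{?I}.\,!\bullet.\Tok_j
+\sum_{I\text{ with target }j}{?I}.\vend .
\end{align*}
The controller is given by $\Go_q=\no$ for rejecting $q$, and otherwise by
\[
\Go_q={?\#}.\,!I_q.\bigl(\any.\Go_{q^0}+{?\bullet}.\any.\Go_{q^+}\bigr).
\]
Finally,
\[
M_n=[\any.\Go_{q_{\mathrm{in}}}]_1\wedge\bigwedge_{j=0}^r[\Wait_j]_1\wedge
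\bigwedge_{i=1}^n[P_i]_i .
\]
Each of these $n+r+2$ boxes has size bounded independently of $n$.

\emph{The simulation.} We show that the following invariant holds before each
action step. The reporters are in their initial states. Box $j$ is a
$\otimes$-product of one head, $N_j$ copies of $\Tok_j$, and some copies of
$\vend$. The controller cannot send, and on any action it moves to $\Go_q$,
where $q$ is the current program state. (We identify $\no$ with $\Go_q$ for
rejecting $q$.) The invariant holds in $M_n$.

In such a state no box can send, and each box has a unique successor for each
action. After the action step $A$, all heads are in their $\Wait$ states. The
round then proceeds as follows.
\begin{enumerate}
\item Reporter $1$ sends $A(1)$. This enables reporter $2$, and so on, until
reporter $n$ has sent $A(n)$ and $\#$. On each message $s$, every token of the
input register becomes $\beta$ tokens and its head adds $\kappa(s)$ more, all in
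one transition. So $N_0$ becomes $\beta N_0+\kappa(s)$. At the end it is the
code of the word read so far. The work registers ignore these messages. If $q$
is rejecting, the round ends here.
\item Otherwise the controller, having received $\#$, sends $I_q=(i,j,d)$. Each
token of box $i$ becomes $!\bullet.\Tok_i$, and each token of box $j$ becomes
$\vend$. The head of box $j$ becomes $\On_j\otimes\Tok_j$, $\On_j$ or $\Skip_j$,
for $d=1,0,-1$ respectively.
\item The $N_i$ tokens of box $i$ send $\bullet$ one at a time, each returning
to $\Tok_i$. Only the head of box $j$ and the controller can receive these
messages. Box $j$ ends with $\max(N_i+d,0)$ tokens. The controller will move to
$\Go_{q^+}$ on the next action if it received some $\bullet$, and to
$\Go_{q^0}$ otherwise.
\end{enumerate}
The sends just listed are the only ones that become enabled. Until the last of
them is performed, the box containing a pending send cannot observe any action,
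so by~\eqref{eq:barrier} the round cannot end early. After finitely many sends
the invariant is restored, and one instruction has been executed unless $q$ is
rejecting.

Thus every run has infinitely many action steps and simulates the program on the
required inputs. The reporters and the registers never evaluate to $\yes$ or
$\no$. Hence $M_n$ never reports $\yes$, and it evaluates to $\no$ exactly from
the moment at which the controller enters a rejecting state.
\end{proof}

\begin{theorem}\label{thm:dpower}
For every $\Loc$ and every property $S$, the following are equivalent, where the
finite alphabet $\Con$ may depend on $S$:
\begin{enumerate}
\item $S$ is effectively closed;
\item some decentralized monitor is correct on every run for $S$;
\item some decentralized monitor is sound and violation complete for $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:engine} shows that 1 implies 2, and 2 implies 3 by definition.
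Assume 3. The transitions and verdicts of a guarded local monitor are finite in
number and computable by recursion on the rank. The same then holds for
decentralized monitors. So the set $W$ of words $u$ that label a finite sequence
of steps ending in a state that evaluates to $\no$ is recursively enumerable. By
soundness and violation completeness, $W\Sigma^\omega$ is the complement of $S$.
\end{proof}

By Theorem~\ref{thm:cpower}, decentralized monitors are thus strictly more
powerful than centralized ones. For instance, only they can check that no prefix
of any trace contains more occurrences of $b$ than of $a$. They can also be much
smaller.

\begin{corollary}\label{cor:size}
Every closed formula of \Hrec has sound decentralized monitors of size $O(n)$,
which are correct on every run for each $n$ at which the formula is violation
monitorable. For the formulas $\varphi_k$ of Proposition~\ref{prop:size}, size
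$\Omega(n)$ is necessary.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:regular}, the set of pairs $(n,u)$ such that $u$ is bad for
the formula over $n$ locations is decidable. Apply Lemma~\ref{lem:engine} to it;
the monitors constructed there never report $\yes$. For the lower bound, the
truth of $\varphi_k$ depends on every trace, so each location must hold a box.
\end{proof}

These monitors have a short description, but their states and the number of
their messages grow exponentially with time, and their verdicts are delayed.
They mark the limits of the calculus and are not meant to replace those of
Theorem~\ref{thm:main}.

\section{On the Maximality of \Hmax}\label{sec:max}

It is suggested in~\cite[Section~3.3]{source} that the synthesis for \Hmax might
reach every violation-monitorable property. There are only countably many
formulas, so the question is meaningful for properties expressed in the logic.
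The answer depends on whether the formula of \Hmax may be chosen after the set
of locations.

\subsection{A Fixed Set of Locations}

\begin{theorem}\label{thm:fixed}
For a fixed $\Loc$ and a property $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is defined by a closed formula of \Pmax of quantifier depth at most
$n$;
\item $S$ is defined by a closed formula of \Hmax;
\item $S$ is defined by a closed formula of \Hrec and is violation monitorable;
\item $S$ is closed, $\omega$-regular and invariant under permutations of
$\Loc$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 1 implies 2. Lemma~\ref{lem:cm} shows that 2 implies 3, and
Lemma~\ref{lem:regular} that 3 implies 4. Assume 4, let
$\Loc=\{\ell_1,\dots,\ell_n\}$, and take a deterministic Muller automaton for
$S$. Consider the equations $x_q=\ff$ for bad $q$, and
\[
x_q=\bigwedge_{A\in\Sigma}\ \bigvee_{i=1}^n\,[A(\ell_i)_{\pi_i}]\,x_{\delta(q,A)}
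\]
for the other states. Let $\chi$ be a quantifier-free formula of \Hmax for the
$q_0$-component of their greatest solution.

When each $\pi_i$ denotes $\ell_i$, the displayed right-hand side holds on $BT$
iff $x_{\delta(q,B)}$ holds on $T$. Then $\chi$ says that the automaton never
visits a bad state. Since $S$ is closed, this means $T\in S$. When each $\pi_i$
denotes $f(\ell_i)$, for a permutation $f$, the formula says that
$T\circ f\in S$, which is the same condition. Hence
$\forall\pi_1\cdots\forall\pi_n.(\bigvee_{i<j}\pi_i=\pi_j\vee\chi)$ defines $S$.
\end{proof}

The $n$ quantifiers cannot be avoided. In particular, the next result shows that
Theorem~\ref{thm:main}(1) covers specifications that no single formula of \Pmax
expresses for all $\Loc$.

\begin{proposition}\label{prop:sep}
No closed formula of \Pmax of quantifier depth less than $n$ is equivalent, over
$n$ locations, to the formula $\varphi_{\mathrm{ne}}$ of Example~\ref{ex:ne}.
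\end{proposition}
\begin{proof}
Suppose that $\psi$ is such a formula. Expanding its quantifiers expresses the
complement of $\sem\psi$, by unions and intersections, in terms of finitely many
sets $U_i$. Each $U_i$ is the complement of some $\sem\chi_\sigma$ with $\chi$
quantifier-free and with $\sigma$ taking fewer than $n$ values. It is open by
Lemma~\ref{lem:cm}, and it does not depend on the trace at some location
$\ell_i$.

Let $\Sigma_a$ be the set of letters in which $a$ occurs. For $u\in\Sigma_a^*$
put $J(u)=\{i\mid u\Sigma^\omega\subseteq U_i\}$, and choose $u$ with $J(u)$
maximal. The hypertrace $u\mathbf b^\omega$ violates $\psi$. If it lies in
$U_i$, then $u\mathbf b^t\Sigma^\omega\subseteq U_i$ for some $t$. Overwriting
$\mathbf b^t$ with $a$ at location $\ell_i$ gives a word $z\in\Sigma_a^*$ with
$J(uz)\supseteq J(u)\cup\{i\}$. By maximality, $i\in J(u)$. Thus
$u\mathbf a^\omega$ lies in every $U_i$ that contains $u\mathbf b^\omega$, and
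so it violates $\psi$ too. But it satisfies $\varphi_{\mathrm{ne}}$.
\end{proof}

\subsection{All Sets of Locations}

A formula does not mention $\Loc$, so one would like a monitorable formula to
have a single equivalent in \Hmax that works for systems of every size. We show
that this fails. The proof rests on the following bound on the time needed to
detect a violation.

\begin{lemma}\label{lem:time}
Let $\psi$ be a closed formula of \Hmax with $N$ positions over $\Loc$. Suppose
that $T=A\,(T\circ f)$ for a letter $A$ and a permutation $f$ of $\Loc$. If $T$
violates $\psi$, then the prefix of $T$ of length $N$ is bad for $\sem\psi$.
\end{lemma}
\begin{proof}
Let $\mathcal Z(u)=\{p\mid u\in F_p\}$. From~\eqref{eq:F}, by induction on the
height, $\mathcal Z(Au)$ is determined by $A$ and $\mathcal Z(u)$. Also
from~\eqref{eq:F}, by induction on $|u|$ and then on the height,
\[
u\circ f\in F_{(\chi,\sigma)}\iff u\in F_{(\chi,f\circ\sigma)} .
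\]
Here we use the injectivity of $f$ for tests and its surjectivity for
quantifiers. So $\mathcal Z(u\circ f)$ is determined by $f$ and $\mathcal Z(u)$.

Let $u_j$ be the prefix of $T$ of length $j$. Then $u_{j+1}=A\,(u_j\circ f)$.
Hence $\mathcal Z(u_{j+1})=\Psi(\mathcal Z(u_j))$ for a map $\Psi$ that does not
depend on $j$. The sets $\mathcal Z(u_j)$ increase with $j$, because each $F_p$
is closed under extension. Once two consecutive ones are equal, the sequence is
constant, so it is constant from $j=N$ on. By Lemma~\ref{lem:cm}, the root
belongs to some $\mathcal Z(u_j)$. It therefore belongs to $\mathcal Z(u_N)$,
and $u_N$ is bad by the same lemma.
\end{proof}

We now define the counterexample. For a hypertrace $T=A_0A_1\cdots$, let
$C_t=\{\ell\mid A_t(\ell)=a\}$. Let $e$ be the least $t\ge0$ with
$C_{t+1}=\emptyset$, if there is one. With $\pi_0$ and $x$ fresh at each use,
abbreviate
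\begin{gather*}
\nx\chi=\forall\pi_0.\nx_{\pi_0}\chi,\qquad
\mathsf a_\pi=\langle a_\pi\rangle\ttt,\qquad
\bar{\mathsf a}_\pi=[a_\pi]\ff,\\
\chi\U\chi'=\min x.\Bigl(\bigl((\nx\forall\pi_0.\bar{\mathsf a}_{\pi_0})\wedge\chi'\bigr)
\vee\bigl((\nx\exists\pi_0.\mathsf a_{\pi_0})\wedge\chi\wedge\nx x\bigr)\Bigr).
\end{gather*}
The formula $\chi\U\chi'$ holds iff $e$ exists, $\chi$ holds at all times $t<e$,
and $\chi'$ holds at time $e$. In particular, at a time $t\le e$ the formula
$\ttt\U\mathsf a_\pi$ says that the location of $\pi$ is in $C_e$. Let
$\theta=\theta_1\wedge\theta_2$, where
\begin{align*}
\theta_1&=\forall\pi.\exists\pi'.\Bigl(\bigl((\mathsf a_{\pi'}\wedge\nx\mathsf a_\pi)
\vee(\bar{\mathsf a}_{\pi'}\wedge\nx\bar{\mathsf a}_\pi)\bigr)\U\ttt\Bigr),\\
\theta_2&=\Bigl(\exists\pi.\bigl((\mathsf a_\pi\wedge(\ttt\U\bar{\mathsf a}_\pi))
\vee(\bar{\mathsf a}_\pi\wedge(\ttt\U\mathsf a_\pi))\bigr)\Bigr)\U\ttt .
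\end{align*}
Thus $T$ satisfies $\theta$ iff $e$ exists and both of the following hold:
\begin{enumerate}
\item[(a)] there is a function $f:\Loc\to\Loc$ with $C_{t+1}=f^{-1}(C_t)$ for
all $t<e$;
\item[(b)] $C_t\ne C_e$ for all $t<e$.
\end{enumerate}

Let $g(n)$ be the largest order of a permutation of $n$ elements.
Landau~\cite{Landau03} proved that $\ln g(n)\sim\sqrt{n\ln n}$.

\begin{theorem}\label{thm:nonmax}
The formula $\theta$ has the following properties.
\begin{enumerate}
\item Over $n$ locations, whether $T$ satisfies $\theta$ depends only on its
first $2^n+1$ letters. In particular, $\theta$ is violation monitorable over
every $\Loc$.
\item If a closed formula $\psi$ of \Hmax of quantifier depth $k$ is equivalent
to $\theta$ over $n$ locations, then $|\psi|\,n^k>g(n)$.
\end{enumerate}
Consequently, each formula of \Hmax is equivalent to $\theta$ for only finitely
many $n$.
\end{theorem}
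\begin{proof}
For item~1, let $T$ satisfy $\theta$. If $C_s=C_t$ with $s<t\le e$, then (a)
gives $C_{s+e-t}=C_e$, which contradicts (b). So $C_0,\dots,C_e$ are distinct,
and $e+1\le2^n$. The value of $e$ and conditions (a) and (b) depend only on
$C_0,\dots,C_{e+1}$. Hence every hypertrace that shares the first $2^n+1$
letters of $T$ satisfies $\theta$ as well.

For item~2, let $f$ be a permutation of $\Loc$ of order $g(n)$, and let $C$
contain exactly one element of each cycle of $f$. Define $T=A_0A_1\cdots$ by
$A_t(\ell)=a$ if $f^t(\ell)\in C$, and $A_t(\ell)=b$ otherwise. Then
$T=A_0\,(T\circ f)$ and $C_t=f^{-t}(C)$. No $C_t$ is empty, so $T$ violates
$\theta$ and hence $\psi$. By Lemma~\ref{lem:time}, the prefix $u_N$ of $T$ is
bad, where $1\le N\le|\psi|n^k$ is the number of positions of $\psi$.

We have $C_s=C_t$ iff every cycle length of $f$ divides $t-s$, that is, iff
$g(n)$ divides $t-s$. Suppose that $N\le g(n)$. The hypertrace
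$u_N\mathbf b^\omega$ has $e=N-1$. It satisfies (a), with the function $f$, and
it satisfies (b), because $0<e-t<g(n)$ for all $t<e$. So it satisfies $\theta$,
although $u_N$ is bad. This contradiction shows that $N>g(n)$.

The last assertion follows because $g$ grows faster than every polynomial.
\end{proof}

By Theorem~\ref{thm:main}, the formula $\theta$ has, over every $\Loc$, a
decentralized monitor that reaches a verdict on every hypertrace. So the second
synthesis of that theorem covers formulas that cannot be reduced to the first
one by any rewriting that is independent of $\Loc$.

\section{Conclusion}

Decentralization costs nothing in expressive power: the monitors
of~\cite{source} can check every formula of \Hrec that any monitor could check,
on the shortest possible prefix and with one message per location and per step.
With more messages they can check every effectively closed property. The
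fragment \Hmax contains all the monitorable formulas up to equivalence over a
given set of locations, but not up to equivalence over all sets of locations.

\paragraph{Future work.}
Theorem~\ref{thm:nonmax} rules out \Hmax as a uniform maximal fragment, but it
does not rule out every candidate. We do not know whether some recursively
enumerable set of formulas expresses exactly those \Hrec properties that are
violation monitorable over every $\Loc$. Nor do we claim that $n$ messages per
step is optimal, since monitors may also draw conclusions from silence. Finally,
our hosts learn all the traces, and it would be useful to know how much of this
information can be withheld for a given formula.

\paragraph{Related work.}
The closest work is~\cite{source}, which supplies the logic, the calculi, the
synthesis $\cm$, and the idea of using broadcast. It builds on the
non-communicating circuit monitors of~\cite{circuits} and works in the parallel
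model of~\cite{FHST19}. Its correctness proof goes through a weak bisimulation;
Proposition~\ref{prop:dist} describes the runs directly instead. Forwarding
observations to an evaluating node is the classical orchestrated architecture of
decentralized monitoring; see~\cite{CF16}.

For single traces, the maximality of the greatest-fixed-point fragment and the
connection between parallel monitors and alternating automata are due to Aceto
et al.~\cite{AAFIL19,cost}. Theorems~\ref{thm:cpower} and~\ref{thm:fixed} adapt
their arguments to hypertraces, and automata for bad prefixes go back at least
to~\cite{KV01,BLS11}. Maximality is known to fail for a $\mu$-calculus over data
words~\cite{data}. There the data domain is infinite. In our setting every
instance is $\omega$-regular, and the failure appears only when the number of
locations varies. Proposition~\ref{prop:sep} concerns a variant of the property
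that Bozzelli, Maubert and Pinchinat~\cite{BMP15} showed to be inexpressible in
HyperCTL$^*$. The use of Landau's function for lower bounds is familiar from
unary automata~\cite{Chrobak86}.

Representing a counter by a population of processes is a standard device for
broadcast protocols~\cite{EFM99}, and encodings of register machines are a
standard tool in process calculi~\cite{BGZ03}. In Lemma~\ref{lem:engine}, the
zero test comes from the synchronization of the monitors with the observed
system.

\end{document}
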